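\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Products of stability conditions]
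{Polygons of recollements and products of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F08, 18G80, 16E35}

\begin{document}

\begin{abstract}
We ask whether two Bridgeland stability conditions have a product on the tensor product of their categories.
First, we prove that a unique product exists when one of them has a heart of finite length with finitely many simple objects.
Second, we use semiorthogonal decompositions of root stacks to control the graphs of the deck transformations of Hirzebruch's surfaces.
Third, we prove an inequality for central charges on varieties with finite Albanese morphism.
Finally, we deduce that certain standard stability conditions of small volume on these surfaces have no product with themselves.
Thus the product problem has a negative answer in general.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
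\section{Introduction}

Bridgeland defined stability conditions on triangulated categories in order to give a mathematical form to Douglas's stability of D-branes (\cite{Br1}).
On a Fukaya category the semistable objects should be the special Lagrangians. A product of special Lagrangians is special, and its phase is the sum of the two phases.
This suggests the following notion.
We write $\mc{C}\otimes\mc{D}$ for the idempotent complete tensor product of dg enhanced triangulated categories over $\C$. Thus $\Db(X)\otimes\Db(Y)=\Db(X\times Y)$ for smooth projective varieties.

\begin{defn}
Let $\sigma=(Z_\sigma,\PP_\sigma)$ and $\tau=(Z_\tau,\PP_\tau)$ be stability conditions on $\mc{C}$ and $\mc{D}$.
A stability condition $(Z,\QQ)$ on $\mc{C}\otimes\mc{D}$ is a \emph{product} of $\sigma$ and $\tau$ if
\begin{enumerate}
\item[(a)] $Z(X\boxtimes M)=Z_\sigma(X)Z_\tau(M)$ for all $X\in\mc{C}$ and $M\in\mc{D}$,
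\item[(b)] $\PP_\sigma(\phi)\boxtimes\PP_\tau(\psi)\subset\QQ(\phi+\psi)$ for all $\phi,\psi\in\R$.
\end{enumerate}
It is a \emph{weak product} if it satisfies (a).
\end{defn}

The product problem asks whether any two stability conditions on smooth and proper categories have a product.
It is a folklore question; see \cite{Ha,HKS,Fa} for its symplectic side.
The results known to us are positive and concern a special second factor.
Y.~Liu constructed stability conditions of product type on $X\times C$ for a curve $C$ (\cite{Liu}).
Aravena, P.~Liu and Tevelev recently treated the tensor product of a smooth and proper category with the derived category of a quiver of type $A$, and deduced the existence of Gepner stability conditions for hypersurfaces (\cite{ALT}).
C.~Li proved that every smooth projective variety has some stability condition (\cite{Li}), but this says nothing about products of prescribed ones.
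In this article we show that the answer is negative, already for weak products on two surfaces. We also show that it is positive whenever one factor is algebraic.

\begin{defn}[\cite{IKM}]
A pair $(\mc{U},\mc{V})$ of triangulated subcategories of $\TT$ is a \emph{stable $t$-structure} if $\Hom(\mc{U},\mc{V})=0$ and $\TT=\mc{U}*\mc{V}$.
An \emph{$n$-gon of recollements} is a cyclic sequence of $n$ subcategories in which any two consecutive terms form a stable $t$-structure.
\end{defn}

Iyama, Kato and Miyachi found a $2N$-gon of recollements in the homotopy category of $N$-complexes. They identified this category with a category of chains of morphisms by testing a functor on vertices of the polygon (\cite{IKM}).
For the existence theorem we test slicings, instead of functors, on subcategories which in type $A$ are vertices of their polygon.
There are analogous polygons for periodic chains of sheaves, that is, for root stacks, which appear in the counterexample.

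In Section \ref{s1}, we give a criterion for a slicing to be detected on a subcategory.
In Section \ref{s2}, we apply it to construct products.
A stability condition is \emph{algebraic} if one of its hearts has finite length and finitely many simple objects.

\begin{thm}[Theorem \ref{exist}]
An arbitrary stability condition and an algebraic stability condition have exactly one product.
\end{thm}

This applies, for instance, to every stability function on the module category of a finite dimensional algebra, of any representation type and any global dimension.

In Section \ref{s3}, we study Hirzebruch's abelian covers $S$ of the quintic del Pezzo surface by means of root stacks.
In Section \ref{s4}, we prove a necessary condition on central charges.
In Section \ref{s5}, we combine the two and obtain the main result.

\begin{thm}[Theorem \ref{main}]
There is a smooth projective surface $S$ with ample canonical class $K$ for which the following holds.
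For $t>0$ let $\sigma_t$ be the standard stability condition on $\Db(S)$ with central charge $-\int_Se^{-K/4-itK}\ch$.
If $t$ is small, then no numerical stability condition on $\Db(S\times S)$ is a weak product of $\sigma_t$ with itself.
\end{thm}

The obstruction is the positive signature of $S$.
It survives on a quotient stack, which shows that algebraicity has to be required of the stability condition, and not only of the category.

\begin{cor}[Corollary \ref{excep}]
There are a category with a full exceptional collection, a finite group of autoequivalences, and an invariant stability condition which has no invariant weak product with itself.
\end{cor}

Our examples are not Calabi-Yau, and we do not decide the product problem within that class.

\section{Stable $t$-structures and slicings}\label{s1}

All triangulated categories are $\C$-linear, dg enhanced and, unless they arise as tensor products, assumed to be Hom-finite.
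We write $i=\sqrt{-1}$.
For subcategories $\mc{X}$ and $\mc{Y}$, we denote by $\mc{X}*\mc{Y}$ the class of objects $E$ having a triangle $X\to E\to Y\to X[1]$ with $X\in\mc{X}$ and $Y\in\mc{Y}$.

We use slicings and Harder--Narasimhan (HN) filtrations as in \cite{Br1}.
For an interval $I$, the objects with all HN phases in $I$ form the subcategory $\PP(I)$.
A slicing $\PP$ is \emph{compatible} with a homomorphism $Z\colon K(\TT)\to\C$ if $Z(E)\in\R_{>0}e^{i\pi\phi}$ for $0\ne E\in\PP(\phi)$.
A \emph{stability condition} is a compatible pair $(Z,\PP)$ with the support property. This means that $Z$ factors through a map $v\colon K(\TT)\to\Lambda$ to a lattice of finite rank, and that $\|v(E)\|\le C|Z(E)|$ for all semistable $E$.
Then each $\PP(\phi)$ is an abelian category of finite length.
The stability condition is \emph{numerical} if $v$ factors through the numerical Grothendieck group.
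The \emph{mass} of an object is the sum of $|Z|$ over its HN factors.

\begin{thm}[{\cite[Lemmas 6.1, 6.4, Theorem 7.1]{Br1}, \cite[Appendix A]{BMS}}]\label{bri}
Let $d(\PP,\QQ)$ be the infimum of the $\epsilon\ge0$ such that $\PP(\phi)\subset\QQ[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$.
\begin{enumerate}
\item The function $d$ is symmetric and satisfies the triangle inequality.
\item Two slicings at distance less than $1$ which are compatible with the same $Z$ are equal.
\item Let $(Z,\PP)$ be a stability condition and $0<\epsilon<1/8$. If $W\colon\Lambda\to\C$ satisfies $|W(E)-Z(E)|<\sin(\pi\epsilon)|Z(E)|$ for all nonzero semistable $E$, then there is a stability condition $(W,\QQ)$ with $d(\PP,\QQ)\le\epsilon$.
\end{enumerate}
\end{thm}

The following is the test which we shall apply to subcategories.

\begin{prop}\label{test}
Let $\QQ$ be a slicing of $\TT$ compatible with $Z$, and let $\PP$ be a slicing of $\mc{C}$.
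Let $J_k\colon\TT\to\mc{C}$ be triangle functors with
\[
J_k\QQ(\phi)\subset\PP[\phi-\tfrac12,\phi+\tfrac12]\qquad(\phi\in\R),
\]
and put $\mc{U}=\bigcap_k\Ker J_k$. Then the following hold.
\begin{enumerate}
\item The HN factors of an object of $\mc{U}$ belong to $\mc{U}$.
\item Let $\mc{R}$ be a slicing of $\mc{U}$ compatible with $Z$. If there is $\eta<1$ with $\mc{R}(\phi)\subset\QQ[\phi-\eta,\phi+\eta]$ for all $\phi$, then $\mc{R}(\phi)=\QQ(\phi)\cap\mc{U}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $E\in\mc{U}$, and take a triangle $E'\to E\to E''\to E'[1]$ with $E'\in\QQ(>\theta)$ and $E''\in\QQ(\le\theta)$.
Then $J_kE''\simeq J_kE'[1]$ lies both in $\PP(\le\theta+\frac12)$ and in $\PP(>\theta+\frac12)$. Hence it is zero.

(2) By (1), $\QQ$ restricts to a slicing of $\mc{U}$. Apply Theorem \ref{bri}(2) in $\mc{U}$.
\end{proof}

\section{Construction of products}\label{s2}

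Throughout this section, $\sigma=(Z_\sigma,\PP)$ is a stability condition on $\mc{C}$ with lattice map $v$, and $\tau$ is an algebraic stability condition on $\mc{D}$. We put $\TT=\mc{C}\otimes\mc{D}$.

Let $\mc{B}$ be a heart of $\tau$ of finite length, with simple objects $M_1,\dots,M_r$.
Rotating $\tau$ does not affect the product problem. So we may assume that the $M_j$ have phases in $[-\delta,\delta]$ with $\delta<1/2$, and write
\[
Z_\tau(M_j)=a_j(1+i\mu_j),\qquad a_j>0,\ \mu_j\in\R .
\]
The $\tau$-semistable objects are the shifts of the objects of $\mc{B}$ which are semistable for the slope $\mu=\im Z_\tau/\re Z_\tau$.

The dg endomorphism algebra of $\bigoplus M_j$ has no negative cohomology, and its $H^0$ is $\C^r$. By \cite{KN}, each simple module over $H^0$ lifts to a dg module.
These dg modules define dg functors $\mc{D}\to\Db(\C)$. Tensoring with $\mc{C}$ gives triangle functors
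\[
J_j\colon\TT\to\mc{C},\qquad
J_j(X\boxtimes M_j)\simeq X,\qquad J_j(X\boxtimes M_k)=0\quad(k\ne j).
\]
We put $\mc{U}_j=\bigcap_{k\ne j}\Ker J_k$.

\begin{rem}
For a finite dimensional algebra and its standard heart, $J_j$ is evaluation at the vertex $j$.
For the linearly oriented quiver $A_{N-1}$, the $\mc{U}_j$ are the counterparts of the vertices $\mc{E}^j$ of the $2N$-gon in \cite[Section 4]{IKM}.
\end{rem}

For $t\in[0,1]$ we define
\[
Z_0=\sum_ja_j\,Z_\sigma\circ J_j,\qquad
Z'=\sum_ja_j\mu_j\,Z_\sigma\circ J_j,\qquad
Z_t=Z_0+itZ'.
\]
Then $Z_1(X\boxtimes M)=Z_\sigma(X)Z_\tau(M)$.
Our lattice map on $K(\TT)$ is $(v\circ J_j)_j$.
As in \cite{ALT}, we start from the charge $Z_0$ with positive weights.

\begin{lem}\label{deg}
Let $\QQ_0(\phi)$ be the extension closure of the objects $X\boxtimes M_j$ with $X\in\PP(\phi)$.
Then $\QQ_0$ is a slicing of $\TT$ compatible with $Z_0$.
Moreover $J_j\QQ_0(\phi)\subset\PP(\phi)$, and an object killed by all the $J_j$ is zero.
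\end{lem}

\begin{proof}
For an interval $I$, let $\TT(I)$ be the extension closure of the $X\boxtimes M_j$ with $X\in\PP(I)$.
Thus $\TT(\R)$ is the triangulated subcategory generated by box products.
The K\"unneth formula gives
\begin{equation}\label{kun}
\Hom(X\boxtimes M_j,Y\boxtimes M_k[n])=\bigoplus_{a\ge0}\Hom(X,Y[n-a])\otimes\Hom(M_j,M_k[a]).
\end{equation}
Cut $I$ into an upper interval $I'$ and a lower interval $I''$.
Then $\Hom(\TT(I'),\TT(I''))=0$ by \eqref{kun}. We claim that $\TT(I)=\TT(I')*\TT(I'')$.

Every object of $\TT(I)$ has a filtration whose factors are upper, that is, $X\boxtimes M_j$ with $X\in\PP(I')$, or lower, that is, $Y\boxtimes M_k$ with $Y\in\PP(I'')$.
Suppose that a lower factor immediately precedes an upper one.
In \eqref{kun} for $n=1$, only the term $a=0$ can be nonzero.
So the subquotient formed by the two factors is their direct sum if $j\ne k$, and is $X_0\boxtimes M_j$ with $X_0\in\PP(I)$ if $j=k$.
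In both cases we can replace them by an upper factor followed by a lower one, possibly zero. Finitely many such exchanges prove the claim.

Let $E\in\TT(\R)$. Cutting $\R$ at the integers gives a filtration of $E$ with factors in the categories $\TT((n,n+1])$.
The functor $J_j$ turns it into the filtration of $J_jE$ by truncations.
Since $Z_0$ is nonzero on nonzero objects of $\TT((n,n+1])$, we have $E=0$ if all $J_jE$ vanish.

Now cut $\R$ into the finitely many HN phases of the objects $J_jE$ and the complementary open intervals.
The factors of $E$ belonging to the open intervals are killed by all the $J_j$, so they vanish. The remaining factors form an HN filtration.

Thus $\QQ_0$ is a slicing of $\TT(\R)$.
A triangulated category with a bounded $t$-structure is idempotent complete (\cite{LC}), so $\TT(\R)=\TT$.
\end{proof}

Let $m_0$ be the mass for $(Z_0,\QQ_0)$. It satisfies $m_0(E)=\sum_ja_jm_\sigma(J_jE)$.
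For $0\ne E\in\QQ_0(\phi)$ the number $\nu(E)=Z'(E)/Z_0(E)$ is real.

\begin{defn}
Put $\psi_j(t)=\frac1\pi\arctan(t\mu_j)\in[-\delta,\delta]$.
A \emph{$t$-lift} is a slicing $\QQ$ of $\TT$ which is compatible with $Z_t$ and satisfies $\PP(\phi)\boxtimes M_j\subset\QQ(\phi+\psi_j(t))$ for all $\phi$ and $j$.
\end{defn}

The second inequality below is modelled on the quadratic inequality of \cite{Liu}.

\begin{lem}\label{est}
Let $\QQ$ be a $t$-lift. Then the following hold.
\begin{enumerate}
\item We have $d(\QQ_0,\QQ)\le\delta$, and $\QQ$ is the only $t$-lift.
\item Every $\QQ$-semistable object $E$ satisfies
\[
m_0(E)\le|Z_t(E)|,\qquad t\,\im\bigl(Z_0(E)\overline{Z'(E)}\bigr)\ge0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inequality follows from the definition of $\QQ_0$. Two $t$-lifts are at distance at most $2\delta<1$, so they are equal.

(2) Let $0\ne E\in\QQ(\theta)$, and let $F_1,\dots,F_n$ be its HN factors for $\QQ_0$. Their phases lie in $[\theta-\delta,\theta+\delta]$. Hence we can write
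\[
e^{-i\pi\theta}Z_0(F_k)=x_k(1+is_k),\qquad x_k>0,\quad s_1>\dots>s_n .
\]
With $u_k=x_k(s_k+t\nu(F_k))$ we obtain
\[
e^{-i\pi\theta}Z_t(F_k)=x_k(1+s_k^2)-s_ku_k+iu_k .
\]
Let $E_k\to E\to E^k\to E_k[1]$ be the triangle in which $E_k$ has the factors $F_1,\dots,F_k$.
Both $E_k$ and $E^k$ lie in $\QQ[\theta-2\delta,\theta+2\delta]$.
Since $E_k\in E^k[-1]*E$ and $2\delta<1$, it follows that $E_k\in\QQ(\theta-1,\theta]$.
Therefore $U_k=u_1+\dots+u_k\le0$ for all $k$, and $U_n=0$.
Summation by parts gives
\[
\sum_ks_ku_k=\sum_{k<n}(s_k-s_{k+1})U_k\le0 .
\]
Consequently
\[
|Z_t(E)|\ge\sum_kx_k(1+s_k^2)\ge m_0(E).
\]
Put $x=\sum x_k$ and $y=\sum x_ks_k$. The Cauchy--Schwarz inequality gives $|Z_t(E)|\ge x+y^2/x$.
This says that $|Z_0(E)|^2\le\re(Z_0(E)\overline{Z_t(E)})$, which is the second assertion.
\end{proof}

\begin{prop}\label{path}
For every $t\in[0,1]$ there is a $t$-lift $\QQ_t$.
The pairs $(Z_t,\QQ_t)$ are stability conditions with a common constant in the support property, and $\QQ_t$ is continuous in $t$ for the distance $d$.
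\end{prop}

\begin{proof}
The slicing $\QQ_0$ is a $0$-lift.
Suppose that $\QQ_t$ exists.
The support property of $\sigma$ bounds $\sum_j\|v(J_jE)\|$ by a constant times $m_0(E)$. So Lemma \ref{est}(2) gives the support property for $(Z_t,\QQ_t)$, with a constant independent of $t$.

Fix $0<\epsilon<\min(\frac18,\frac12-\delta)$ and put $c=\max_j|\mu_j|$.
Let $s\in[0,1]$ satisfy $c|s-t|<\sin(\pi\epsilon)$.
For $\QQ_t$-semistable $E$ we have
\[
|Z_s(E)-Z_t(E)|\le c|s-t|\,m_0(E)\le c|s-t|\,|Z_t(E)|.
\]
Theorem \ref{bri}(3) gives a stability condition $(Z_s,\QQ)$ with $d(\QQ_t,\QQ)\le\epsilon$.
Hence $d(\QQ_0,\QQ)\le\delta+\epsilon<\frac12$, and the functors $J_k$ satisfy the hypothesis of Proposition \ref{test}.

On $\mc{U}_j$ we have $Z_s=(1+is\mu_j)Z_0$.
So $\mc{R}(\phi)=\QQ_0(\phi-\psi_j(s))\cap\mc{U}_j$ is a slicing of $\mc{U}_j$ compatible with $Z_s$.
Proposition \ref{test}(2), with $\eta=2\delta+\epsilon<1$, gives $\mc{R}(\phi)\subset\QQ(\phi)$.
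As $\mc{U}_j$ contains all the objects $X\boxtimes M_j$, the slicing $\QQ$ is an $s$-lift.

The allowed step $|s-t|$ does not depend on $t$, so all lifts exist. Continuity follows from uniqueness, since $\epsilon$ can be taken arbitrarily small.
\end{proof}

The next proof adapts the treatment of extremal classes in \cite[Appendix A]{BMS}.

\begin{prop}\label{extremal}
Let $0\ne E\in\QQ_0(\phi)$. Assume that $\nu(F)\le\nu(E)$ for every nonzero subobject $F$ of $E$ in $\QQ_0(\phi)$.
Then $E$ is $\QQ_t$-semistable for all $t\in[0,1]$.
\end{prop}

\begin{proof}
The set of $t$ for which $E$ is semistable is closed and contains $0$.
Let $s$ belong to it. We show that every $t>0$ close to $s$ belongs to it.

The $\QQ_t$-HN factors $G_1,\dots,G_n$ of $E$ have phases tending to the $\QQ_s$-phase of $E$ as $t\to s$.
Hence the numbers $|Z_t(G_k)|$ are bounded above. By the uniform support property they are also bounded away from zero, and the lattice classes of the $G_k$ range over a finite set.
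It follows that, for $t$ close enough to $s$,
\begin{equation}\label{ray}
Z_s(G_k)\in\R_{>0}\,Z_s(E)\qquad(1\le k\le n).
\end{equation}

Assume $s>0$. Consider the disc $\{u\in\C\mid|u|^2\le\re u\}$.
The ratio $u=Z_0/Z_s$ lies in this disc exactly when $\im(Z_0\overline{Z'})\ge0$, and on its boundary exactly when equality holds.
By Lemma \ref{est}(2) each $u(G_k)$ lies in the disc, while $u(E)$ lies on the boundary.
By \eqref{ray}, $u(E)$ is a convex combination of the $u(G_k)$ with positive coefficients. Thus $u(G_k)=u(E)$ for all $k$.
Since $Z_t/Z_s=u+(t/s)(1-u)$, all the $Z_t(G_k)$ lie on one ray. Hence $n=1$.

Assume $s=0$, and take the triangle $G_1\to E\to G'\to G_1[1]$.
For small $t$, both $G_1$ and $G'$ lie in $\QQ_0[\phi-\frac14,\phi+\frac14]$.
From $G_1\in G'[-1]*E$ and $G'\in E*G_1[1]$ we get $G_1\in\QQ_0(\le\phi)$ and $G'\in\QQ_0(\ge\phi)$.
By \eqref{ray} both objects then lie in $\QQ_0(\phi)$, so $G_1$ is a subobject of $E$.
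Now $\nu(G_1)\le\nu(E)$ says that the phase of $Z_t(G_1)$ does not exceed that of $Z_t(E)$. Hence $n=1$.
\end{proof}

\begin{thm}\label{exist}
Let $\sigma$ be a stability condition on $\mc{C}$, and let $\tau$ be an algebraic stability condition on $\mc{D}$.
Then $\sigma$ and $\tau$ have exactly one product.
\end{thm}

\begin{proof}
Box products generate $K(\TT)$ by Lemma \ref{deg}. So a product has central charge $Z_1$, and its slicing is a $1$-lift. This proves uniqueness.

For existence we must show that $X\boxtimes M\in\QQ_1(\phi+\psi)$ whenever $X\in\PP(\phi)$ and $M\in\mc{B}$ is semistable of phase $\psi$. We may assume that $X$ is stable, so that $\Hom(X,X)=\C$.

The functor $X\boxtimes-\colon\mc{B}\to\QQ_0(\phi)$ is exact, and it is fully faithful by the K\"unneth formula.
It sends simple objects to simple objects, because the $J_j$ are exact on $\QQ_0(\phi)$ and detect zero.
By induction on length, every subobject of $X\boxtimes M$ has the form $X\boxtimes M'$ with $M'\subset M$.
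Since $\nu(X\boxtimes M')=\mu(M')$, Proposition \ref{extremal} shows that $X\boxtimes M$ is $\QQ_1$-semistable.
Its phase lies in $[\phi-\delta,\phi+\delta]$ and is congruent to $\phi+\psi$ modulo $2$. So it equals $\phi+\psi$.
\end{proof}

\section{Polygons of recollements of root stacks}\label{s3}

Let $B$ be a smooth divisor in a smooth proper Deligne--Mumford stack $\mc{X}$, and let $\rho\colon\mc{X}'\to\mc{X}$ be the stack of $N$-th roots of $B$.
A sheaf on $\mc{X}'$ is a periodic chain $E_0\to E_1\to\cdots\to E_N=E_0(B)$ in which the composite of $N$ consecutive maps is the equation of $B$.
These chains play the role of the $N$-complexes of \cite{IKM}.
Let $\mc{L}$ be the tautological $N$-th root of $\rho^*\OO(B)$, and put $\mc{V}_j=\rho^*\Db(\mc{X})\otimes\mc{L}^{j}$.

\begin{prop}[\cite{IU,BLS,BD}]\label{root}
The functor $\rho^*$ is fully faithful, and
\[
(\mc{V}_{N-1},\mc{V}_{N-1}^{\perp},\mc{V}_{N-2},\mc{V}_{N-2}^\perp,\dots,\mc{V}_0,\mc{V}_0^\perp)
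\]
is a $2N$-gon of recollements in $\Db(\mc{X}')$.
Each $\mc{V}_j^\perp$ has a semiorthogonal decomposition into $N-1$ copies of $\Db(B)$.
\end{prop}

We apply this to the surfaces of Hirzebruch (\cite{Hi}).
Let $Y=\overline{M}_{0,5}$ be the blow-up of $\mathbb{P}^2$ in four general points, and let $D=D_1+\dots+D_{10}$ be the union of its $(-1)$-curves.
The divisor $D\sim-2K_Y$ has simple normal crossings, with three nodes on each component and $15$ nodes in all. Moreover $H_1(Y\setminus D,\mathbb{Z})\simeq\mathbb{Z}^5$.

Fix $N\ge4$. Let $\pi\colon S\to Y$ be the normal Galois cover, unramified outside $D$, with group
\[
G=H_1(Y\setminus D,\mathbb{Z}/N)\simeq(\mathbb{Z}/N)^5 .
\]
The surface $S$ is smooth. Locally $\pi$ is $(u,v)\mapsto(u^N,v)$ over a smooth point of $D$, and $(u,v)\mapsto(u^N,v^N)$ over a node (\cite{Hi}).
We denote the canonical class of $S$ by $K$, and the graph of $g\in G$ by $\Gamma_g\subset S\times S$.

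\begin{lem}\label{surface}
The following hold.
\begin{enumerate}
\item The class $K$ is ample, and $\kappa:=(c_1^2(S)-2c_2(S))/24$ is positive.
\item There are morphisms $f_1,\dots,f_5$ from $S$ onto a curve $C$ of positive genus such that the sum of their fibre classes is ample. In particular, the Albanese morphism of $S$ is finite.
\item Choose a smooth fibre of each $f_k$, and let $\mc{F}$ be the set of components of these fibres. Then $H^1(S,\R)\to\bigoplus_{F\in\mc{F}}H^1(F,\R)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $K=\pi^*(K_Y+(1-\frac1N)D)=-(1-\frac2N)\pi^*K_Y$. This class is ample, and $c_1^2=5N^3(N-2)^2$.
The strata of $(Y,D)$ of dimensions $2,1,0$ have total Euler numbers $2,-10,15$. So $c_2=N^3(2N^2-10N+15)$, and $24\kappa=N^3(N^2-10)>0$.

(2) Each of the five forgetful maps $Y\to\overline{M}_{0,4}=\mathbb{P}^1$ sends $Y\setminus D$ to the line minus three points.
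The maximal abelian cover of exponent $N$ of this punctured line is given by the Fermat curve $C$ of degree $N$. Hence the five maps lift to morphisms $f_k\colon S\to C$.
The five fibre classes on $Y$ add up to $-2K_Y$. This gives ampleness, and so $S\to C^5$ is finite.

(3) Let $\alpha\ne0$ be a holomorphic $1$-form. The class $\sum_F[F]$ is a K\"ahler class, so $\sum_F\int_Fi\alpha\wedge\bar\alpha>0$. The assertion follows from the Hodge decomposition.
\end{proof}

\begin{prop}\label{graphs}
The category $\Db([S/G])$ has a full exceptional collection.
The class $\sum_{g\in G}[\OO_{\Gamma_g}]\in K(S\times S)$ is an integral combination of classes of box products.
\end{prop}

\begin{proof}
By the local form of $\pi$, the stack $[S/G]$ is obtained from $Y$ by taking $N$-th roots of $D_1,\dots,D_{10}$ one after another.
At each step the divisor is a projective line with roots taken at no more than three points.

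By Proposition \ref{root}, two consecutive vertices of the polygon of a root construction have full exceptional collections if the base and the divisor do. Then the whole category has one.
We apply this first to the divisors, starting from $\mathbb{P}^1$, and then to the ten steps, starting from $Y$. This proves the first assertion.

The box products of the members of the collection form a full exceptional collection on $[S/G]\times[S/G]$.
So the class of the direct image of $\OO$ under the diagonal morphism is a combination of box products.
Its inverse image on $S\times S$ is $\bigoplus_g\OO_{\Gamma_g}$.
\end{proof}

\section{Stability conditions along fibres}\label{s4}

In this section $X$ is a connected smooth projective variety with finite Albanese morphism, and $(Z,\QQ)$ is a numerical stability condition on $\Db(X)$.
We use the following two results.

\begin{thm}\label{known}
\begin{enumerate}
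\item \textup{(\cite[Theorem 3.5.1]{Po})} Tensoring with an element of $\Pic^0(X)$ preserves each $\QQ(\phi)$.
\item \textup{(\cite[Theorem 1.1, Proposition 2.9]{FLZ})} The skyscraper sheaves $\OO_y$ are stable and have the same phase.
\end{enumerate}
\end{thm}

We assume that $Z(\OO_y)=-1$. After an even shift, the $\OO_y$ have phase $1$.
The \emph{stable factors} of an object are the composition factors of its HN factors.
Let $f\colon X\to A$ be a morphism to an abelian variety, and let $W$ be a fibre of $f$.
The proof of the next lemma follows the method of \cite{FLZ}.

\begin{lem}\label{support}
If $E\in\Db(X)$ is supported on $W$, then so are its stable factors.
\end{lem}

\begin{proof}
Each $P\in\Pic^0(A)$ is trivial near the point $f(W)$, so $E\otimes f^*P\simeq E$.
By Theorem \ref{known}(1), the group $\Pic^0(A)$ permutes the finitely many isomorphism classes of stable factors of $E$. As it is divisible, it fixes each of them.

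Let $\mc{H}$ be a cohomology sheaf of a stable factor.
Suppose that $f$ has infinite image on the support of $\mc{H}$.
Choose a morphism $u$ from a smooth projective curve $C'$ to this support such that $fu$ is not constant.
The sheaf $u^*\mc{H}$ has some rank $n>0$. Taking determinants gives $(fu)^*P^{\otimes n}\simeq\OO$ for all $P$.
Thus $\Pic^0(A)\to\Pic^0(C')$ is zero, which is impossible for nonconstant $fu$.

So all stable factors lie in the category of objects supported on finitely many fibres.
This category is the orthogonal sum of its parts supported on $W$ and away from $W$.
Project the filtration of $E$ to the second part. We obtain a filtration of $0$ by semistable objects of non-increasing phases, and such a filtration is trivial.
\end{proof}

Let $\mc{A}$ be the category of objects of $\QQ(0,1]$ supported on $W$. It is the heart of a bounded $t$-structure on the objects supported on $W$.
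The following extends \cite[Lemma 10.1]{Br2}.

\begin{lem}\label{heart}
Assume that $\dim W\le2$.
Every coherent sheaf $F$ supported on $W$ has a subsheaf $F'\in\mc{A}$ with $(F/F')[1]\in\mc{A}$.
If $\dim F\le1$, then $F\in\mc{A}$.
\end{lem}

\begin{proof}
We first show that every $E\in\mc{A}$ has cohomology only in degrees $-1$ and $0$, and that $\mc{H}^{-1}(E)$ has no nonzero subsheaf of dimension at most $1$.
These properties are preserved by extensions. By Lemma \ref{support}, we may therefore assume that $E$ is stable and is not a skyscraper sheaf.

For all $y$ we then have $\Hom(E,\OO_y[k])=0$ for $k<0$, and $\Hom(\OO_y,E[k])=0$ for $k\le0$.
The first condition says that $E$ lies in degrees $\le0$.
Put $n=\dim X$ and $\mathbb{D}=R\mc{H}om(-,\OO_X)[n]$, so that $\mathbb{D}\OO_y\simeq\OO_y$.
The second condition says that $\mathbb{D}E$ lies in degrees $\le-1$.
For a sheaf $\mc{G}$ of dimension at most $2$, the complex $\mathbb{D}\mc{G}$ lies in degrees $\ge-2$. Its cohomology $\mc{E}xt^{n-2}(\mc{G},\OO_X)$ in degree $-2$ is zero or pure of dimension $2$ (\cite[Section 1.1]{HL}).
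Applying this to the cohomology sheaves of $\mathbb{D}E$ proves the claim.

It follows that $\Hom(\mc{A}[k],F)=0$ for $k\ge1$, and that $\Hom(F,\mc{A}[k])=0$ for $k\le-2$.
So there is a triangle $F'\to F\to F''\to F'[1]$ with $F'\in\mc{A}$ and $F''[1]\in\mc{A}$.
The long exact cohomology sequence shows that $F'$ and $F''$ are sheaves.
Finally $F''=\mc{H}^{-1}(F''[1])$ is zero or pure of dimension $2$, which gives the last assertion.
\end{proof}

Let $\iota\colon T\hookrightarrow X$ be a smooth connected projective surface.
Since $Z$ is numerical, there are $b,w\in\NS(T)_\R$ and $c\in\C$ such that
\[
Z(\iota_*F)=-\ch_2(F)+c_1(F)\cdot(b+iw)+c\operatorname{rk}(F)\qquad(F\in\Db(T)).
\]
We put
\[
p_T(x)=-\tfrac12x^2+x\cdot(b+iw)+c\qquad(x\in\NS(T)_\R).
\]
Let $N(T)\subset\NS(T)_\R$ be the subspace spanned by the classes pulled back from the Albanese variety of $T$. It contains an ample class, because the Albanese morphism of $T$ is finite.

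For $T=X$, the following is the Le Potier condition of \cite{FLZ,De}. The point is that it persists for surfaces inside $X$.

\begin{prop}\label{ineq}
Assume that $T$ lies in a two-dimensional fibre of a morphism from $X$ to an abelian variety. Then the following hold.
\begin{enumerate}
\item If $x\in N(T)$ and $\im p_T(x)=0$, then $\re p_T(x)\ge0$.
\item Every ample class $h\in N(T)$ satisfies $\re c\ge-(h\cdot b)^2/(2h^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify sheaves on $T$ with their direct images, and take for $W$ the given fibre.

\par\noindent
Step 1. We have $w\cdot C'>0$ for every curve $C'\subset T$.

Every line bundle $L$ on $C'$ belongs to $\mc{A}$ by Lemma \ref{heart}, and $\im Z(L)=w\cdot C'$. So $w\cdot C'\ge0$.
If equality held, then $Z(L)$ would be negative for all $L$. But $\re Z(L)$ tends to $+\infty$ as $\deg L\to-\infty$.

\par\noindent
Step 2. Statement (1) holds if $x$ is rational.

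Let $q\colon T'\to T$ be the base change of multiplication by $m$ on the Albanese variety of $T$.
For sufficiently divisible $m$, there is a line bundle $L$ on $T'$ with $c_1(L)=q^*x$.
The vector bundle $V=q_*L$ has $\ch(V)=(\deg q)e^x$, so $Z(V)=(\deg q)p_T(x)$.

The bundle $q^*V$ is a sum of line bundles of class $q^*x$.
If $F'\subset V$ has rank $n$, then on each component of $T'$ the determinant of $q^*F'$ maps nontrivially to a line bundle of class $nq^*x$.
Since $w$ is nef, we get $w\cdot c_1(F')\le n\,w\cdot x$. Therefore $\im Z(F')\le n\im p_T(x)=0$.

Now let $F'\subset V$ be the subsheaf given by Lemma \ref{heart}. It lies in $\mc{A}$ and has $\im Z(F')\le0$, so $F'\in\QQ(1)$.
If $F'\ne0$, it maps nontrivially to $\OO_y$ for every $y\in T$.
Then an object of finite length in $\QQ(1)$ has infinitely many non-isomorphic simple quotients, which is absurd.
Hence $V[1]\in\mc{A}$. As $\im Z(V)=0$, we conclude that $Z(V)>0$.

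\par\noindent
Step 3. Statement (1) holds in general.

By Theorem \ref{bri}(3), $Z$ is a limit of central charges $Z_n$ of numerical stability conditions, where $Z_n$ takes values in $\mathbb{Q}(i)$ and $Z_n(\OO_y)=-1$.
Let $p_n$ and $w_n$ be the corresponding data on $T$.
Choose a rational ample class $h\in N(T)$ and rational classes $x_n'\in N(T)$ tending to $x$. Put
\[
x_n=x_n'-\frac{\im p_n(x_n')}{w_n\cdot h}\,h .
\]
Then $x_n$ is rational and $\im p_n(x_n)=0$. Moreover $x_n\to x$, because $w\cdot h>0$ by Step 1.
Step 2 gives $\re p_n(x_n)\ge0$, and we pass to the limit.

\par\noindent
Step 4. Statement (2) holds.

Since $w\cdot h>0$, there is $\lambda\in\R$ with $\im p_T(\lambda h)=0$. By (1),
\[
0\le-\tfrac12\lambda^2h^2+\lambda\,h\cdot b+\re c\le\frac{(h\cdot b)^2}{2h^2}+\re c .\qedhere
\]
\end{proof}

\section{Non-existence of products}\label{s5}

Let $S$ be the surface of Section \ref{s3}, and let $X=S\times S$. The Albanese morphism of $X$ is finite.
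For $t>0$ put $\zeta=\frac14K+itK$.
By the Bogomolov inequality, there is a numerical stability condition $\sigma_t$ on $\Db(S)$ with central charge
\[
Z_{\sigma_t}(F)=-\int_Se^{-\zeta}\ch(F),
\]
obtained by tilting coherent sheaves at a slope (\cite{Br2,AB}; see \cite[Section 6]{MS} for the support property). It is $G$-invariant, because $K$ is.

We have $e^{-K/2}\td(S)^{-1}=1+\kappa[\mathrm{pt}]$. Hence
\begin{equation}\label{sig}
e^{-2\zeta}\td(S)^{-1}=1-2itK+(\kappa-2t^2K^2)[\mathrm{pt}].
\end{equation}

\begin{rem}
The most natural candidate for a product, up to sign, is the charge $-\int_X(e^{-\zeta}\boxtimes e^{-\zeta})\ch$.
By \eqref{sig}, the diagonal then has $b=0$ and $c=2t^2K^2-\kappa$. So Proposition \ref{ineq}(2) excludes this charge when $2t^2K^2<\kappa$.
However, box products do not span the numerical Grothendieck group of $X$, and a weak product is free on the remaining classes.
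Proposition \ref{graphs} is what removes this freedom.
\end{rem}

\begin{thm}\label{main}
There is $t_0>0$ such that, for $0<t<t_0$, no numerical stability condition on $\Db(S\times S)$ is a weak product of $\sigma_t$ with itself.
\end{thm}

\begin{proof}
Suppose that a weak product exists for some $t$. After a shift we obtain a numerical stability condition $(Z,\QQ)$ with
\[
Z(F\boxtimes F')=-Z_{\sigma_t}(F)Z_{\sigma_t}(F').
\]
In particular $Z(\OO_y)=-1$, and Section \ref{s4} applies.
We shall prove that $\kappa\le C_0t^2$ for a constant $C_0$ depending only on $S$. Since $\kappa>0$, this suffices.

\par\noindent
Step 1. The shape of $Z$.

By the Riemann--Roch theorem we can write
\[
Z(E)=-\int_X\Omega\ch(E),\qquad \Omega=e^{-\zeta}\boxtimes e^{-\zeta}+\Theta ,
\]
where $\Theta$ is a complex combination of algebraic classes, orthogonal to all box products of algebraic classes on $S$.
Pairing with the class of a point shows that $\Theta$ has no component in $H^0$.
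Pairing with the classes of $\text{curve}\times\text{point}$ and $\text{point}\times\text{curve}$ shows that its component in $H^2$ is $\gamma'+i\gamma''$, where $\gamma'$ and $\gamma''$ lie in
\[
V=\NS(X)_\R\cap\bigl(H^1(S,\R)\otimes H^1(S,\R)\bigr).
\]
For $F,F'\in\mc{F}$, the restriction of $\gamma\in V$ to $F\times F'$ is orthogonal to both fibre classes.
By the Hodge index theorem and Lemma \ref{surface}(3), the formula
\[
\|\gamma\|^2=-\sum_{F,F'\in\mc{F}}(\gamma|_{F\times F'})^2
\]
defines a norm on $V$.

\par\noindent
Step 2. There is a constant $C_1$, depending only on $S$, with $\|\gamma'\|^2\le C_1t^2$.

Let $T=F\times F'$ with $F,F'\in\mc{F}$.
This surface lies in a two-dimensional fibre of a morphism $f_k\times f_l\colon X\to C\times C$, and $C\times C$ embeds in an abelian variety.
The normal bundle of $T$ is trivial. Also $N(T)=\NS(T)_\R$, since $F$ and $F'$ have positive genus.

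Let $\beta+i\omega$ be the restriction of $\zeta\boxtimes1+1\boxtimes\zeta$ to $T$. Then $\omega^2=2t^2(K\cdot F)(K\cdot F')$.
In this step we write $\gamma'$ and $\gamma''$ also for their restrictions to $T$. They are orthogonal to $\beta$ and $\omega$.
Since $[T]$ is a box product, $\int_T\Theta=0$. Therefore
\[
p_T(\beta+x)=-\tfrac12(x-i\omega)^2-x\cdot(\gamma'+i\gamma'').
\]
Take $x=\lambda\omega-\gamma'$. The imaginary part is $\lambda\omega^2+\gamma'\cdot\gamma''$, and we choose $\lambda\in\R$ so that it vanishes.
Proposition \ref{ineq}(1) gives
\[
0\le\re p_T(\beta+x)=\tfrac12(1-\lambda^2)\omega^2+\tfrac12(\gamma')^2 .
\]
So $-(\gamma'|_T)^2\le2t^2(K\cdot F)(K\cdot F')$. Summing over $F$ and $F'$ proves the claim.

\par\noindent
Step 3. There is a constant $C_2$, depending only on $S$, with $\re Z(\OO_{\Gamma_g})\ge-C_2\|\gamma'\|^2$ for all $g\in G$.

Let $\alpha\colon S\to A$ be the Albanese morphism.
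The graph $\Gamma_g$ lies in the fibre over $0$ of $(y,y')\mapsto\alpha(gy)-\alpha(y')$.
This fibre is finite over the first factor, so it has dimension $2$.

Let $\iota_g=(1,g)\colon S\to X$. Its normal bundle is isomorphic to the tangent bundle of $S$, so
\[
Z(\iota_{g*}F)=-\int_S\iota_g^*\Omega\cdot\td(S)^{-1}\ch(F).
\]
By \eqref{sig} and the invariance of $K$, the polynomial $p_{\Gamma_g}$ has $b=-\iota_g^*\gamma'$ and $c=Z(\OO_{\Gamma_g})$.
Fix an ample class $h\in N(S)$. Proposition \ref{ineq}(2) gives
\[
\re Z(\OO_{\Gamma_g})\ge-\frac{(h\cdot\iota_g^*\gamma')^2}{2h^2}.
\]
The finitely many linear forms $\gamma\mapsto h\cdot\iota_g^*\gamma$ on $V$ do not depend on $t$ or on $Z$. The claim follows.

\par\noindent
Step 4. Conclusion.

By Proposition \ref{graphs}, the class $\Theta$ does not contribute to $\sum_gZ(\OO_{\Gamma_g})$.
Hence \eqref{sig} gives
\[
\frac1{|G|}\sum_{g\in G}Z(\OO_{\Gamma_g})=2t^2K^2-\kappa .
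\]
By Steps 2 and 3, the left hand side is at least $-C_1C_2t^2$.
Thus $\kappa\le(2K^2+C_1C_2)t^2$.
\end{proof}

We finish with the quotient stack, using the induction of stability conditions for finite abelian groups (\cite[Section 2]{Po}, \cite{MMS}, \cite[Section 2]{De}).
Let such a group $\Gamma$ act on a smooth projective variety $X'$, and let $p\colon X'\to[X'/\Gamma]$ be the quotient morphism.
A $\Gamma$-invariant stability condition on $X'$ induces one on $[X'/\Gamma]$ along $p^*$, and the result is invariant under twisting by the character group $\widehat\Gamma$.
Conversely, a $\widehat\Gamma$-invariant stability condition on $[X'/\Gamma]$ induces one on $X'$ along $p_*$.
In both cases the central charge and the lattice map are obtained by composition with the functor.

Let $\bar\sigma_t$ be the stability condition on $\mc{D}=\Db([S/G])$ induced by $\sigma_t$.

\begin{cor}\label{excep}
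The category $\mc{D}$ has a full exceptional collection, and $\bar\sigma_t$ is $\widehat G$-invariant.
For $0<t<t_0$, there is no $\widehat G\times\widehat G$-invariant weak product of $\bar\sigma_t$ with itself.
\end{cor}

\begin{proof}
The exceptional collection is given by Proposition \ref{graphs}.
The category $\mc{D}\otimes\mc{D}=\Db([X/(G\times G)])$ also has one, so every stability condition on it is numerical.

An invariant weak product would induce a stability condition on $\Db(X)$. This is numerical, because $p_*$ has an adjoint.
For $F\in\Db(S)$ we have $p^*p_*F=\bigoplus_gg^*F$. So the induced central charge takes the value $|G|^2Z_{\sigma_t}(F)Z_{\sigma_t}(F')$ on $F\boxtimes F'$.
Dividing it by $|G|^2$ contradicts Theorem \ref{main}.
\end{proof}

\end{document}
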